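\documentclass[11pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mE}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sI}{\mathscr I}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[SDEs with critical Lorentz drifts]{A short proof of weak
well-posedness for SDEs with divergence-free critical Lorentz drifts}
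\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"ockner, Zhang and Zhao established existence, two-sided Gaussian bounds
and uniqueness in the Krylov class for SDEs with a divergence-free drift of
arbitrary size in $L^\infty(0,T;L^{d,\infty}(\R^d))$, $d\geq2$. We give a
short, self-contained proof that is the same in every dimension. The main
step is a reverse Morrey inequality: for solutions of the Kolmogorov
equation, the $C^\alpha$ seminorm controls the gradient in weak
$L^{d/(1-\alpha)}$. It follows from one application of Duhamel's formula,
and it removes the need for Gehring's lemma, maximal regularity,
Gagliardo--Nirenberg inequalities and a generalized It\^o formula. The
Gaussian upper bound is obtained without $L^p$ iteration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Since the work of McKean \cite{McK}, nonlinear Fokker--Planck equations have
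been studied through diffusions whose drift depends on their own law. A basic
example is the two-dimensional vorticity equation
\[
 \partial_t\rho=\Delta\rho-\dv\big((K_{\mathrm{BS}}*\rho)\rho\big),
 \qquad K_{\mathrm{BS}}(x)=\frac{(-x_2,x_1)}{2\pi|x|^2}.
\]
If the vorticity is only a finite measure, the velocity $K_{\mathrm{BS}}*\rho$
is divergence-free and lies in $L^{2,\infty}(\R^2)$, but it need not be
locally square integrable. Freezing it produces an SDE whose drift is critical
for the Brownian scaling and is not small on any scale.

R\"ockner, Zhang and Zhao \cite{RZZ} proved that such SDEs are weakly well
posed in the Krylov class, completing the case $d\geq3$ treated in \cite{RZ}.
This theorem is the basis of their results on McKean--Vlasov equations. Its
proof solves the backward Kolmogorov equation in a second order Sobolev space.
In dimension two this takes a reverse H\"older inequality, Gehring's lemma, a
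Meyers-type estimate, a fractional Gagliardo--Nirenberg inequality and three
rounds of $L^q$-$L^p$ maximal regularity.

The aim of this paper is to prove the same theorem by elementary means. There
are three simplifications.
\begin{enumerate}[(i)]
\item The Sobolev theory is replaced by a single first order estimate, whose
proof does not distinguish $d=2$ from $d\geq3$.
\item The Gaussian upper bound and the H\"older estimate come from short
probabilistic arguments, with no iteration of $L^p$ norms and no local
regularity theory.
\item Uniqueness and the strong Markov property follow from one martingale
identity, in which It\^o's formula is applied to smooth functions only.
\end{enumerate}

\subsection{Main results}

Fix $d\geq2$ and $T>0$, and consider
\begin{equation}\label{SDE}
 X_t=x+\int_s^t b(r,X_r)\dd r+\sqrt2\,(W_t-W_s),\qquad s\leq t\leq T.
 \tag{SDE}
\end{equation}
The drift $b:[0,T]\times\R^d\to\R^d$ is Borel and satisfies
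\begin{equation}\label{Ab}
 \|b\|_{L^\infty_tL^{d,\infty}_x}:=\sup_{t\in[0,T]}\sup_{\lambda>0}
 \lambda\,\big|\{|b(t,\cdot)|>\lambda\}\big|^{1/d}<\infty,
 \qquad \dv b=0. \tag{$A_b$}
\end{equation}
A \emph{weak solution from $(s,x)$} consists of a filtered probability space,
an $(\cF_t)$-Brownian motion $W$ and a continuous adapted process $X$ such
that, almost surely, $\int_s^T|b(r,X_r)|\dd r<\infty$ and \eqref{SDE} holds.
Put
\[
 \sI:=\Big\{(p,q)\in(1,\infty)^2:\ \frac dp+\frac2q<2\Big\}.
\]

\begin{theorem}[Well-posedness of critical SDEs]\label{Thm:main}
Let $d\geq2$ and assume \eqref{Ab}. There are $C\geq1$ and $\alpha\in(0,1)$,
depending only on $d$ and $\|b\|_{L^\infty_tL^{d,\infty}_x}$, such that the
following holds for all $s\in[0,T)$ and $x\in\R^d$.
\begin{enumerate}[(i)]
\item {\bf Existence:} There is a weak solution from $(s,x)$ such that, for
every $t\in(s,T]$, the law of $X_t$ has a density $p_{s,t}(x,\cdot)$ with
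\begin{equation}\label{AE}
 \frac{1}{C(t-s)^{d/2}}\,\e^{-\frac{C|x-y|^2}{t-s}}\leq p_{s,t}(x,y)
 \leq\frac{C}{(t-s)^{d/2}}\,\e^{-\frac{|x-y|^2}{C(t-s)}},
 \qquad y\in\R^d. \tag{AE}
\end{equation}
For every $(p,q)\in\sI$ and every Borel $g\geq0$, this solution satisfies
\begin{equation}\label{KE}
 \bE\int_s^T g(t,X_t)\dd t\leq C'\|g\|_{L^q(s,T;L^p_x)}, \tag{KE}
\end{equation}
where $C'$ depends only on $d,p,q,T$ and $\|b\|_{L^\infty_tL^{d,\infty}_x}$.

\item {\bf Conditional uniqueness:} Let $(\fp,\fq)\in\sI$ with
$\fp<d/(2-\alpha)$. Consider the weak solutions from $(s,x)$ such that, for
every $\delta\in(0,T-s)$, there is $C_\delta<\infty$ with
\begin{equation}\label{KE'}
 \bE\int_{s+\delta}^T g(t,X_t)\dd t
 \leq C_\delta\|g\|_{L^{\fq}(s+\delta,T;L^{\fp}_x)}
 \quad\text{for all Borel }g\geq0. \tag{KE$'$}
\end{equation}
All of them have the same law $\mP_{s,x}$, and the family $(\mP_{s,x})$ is a
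strong Markov process.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The pair $(\fp,\fq)=\big(\frac{2d}{4-\alpha},\frac8\alpha\big)$ is
admissible in part (ii). Thus Theorem \ref{Thm:main} contains
\cite[Theorems 1.1 and 1.2]{RZZ}. There the two sides of \eqref{AE} are
written as multiples of time-dilated heat kernels, which is the same
statement up to the values of the constants.
\item Proposition \ref{Prop:FP} below recovers the companion uniqueness result
for the linear Fokker--Planck equation. The nonlinear applications and the
supercritical counterexample of \cite{RZZ} are not revisited here.
\end{enumerate}
\end{remark}

\subsection{Related literature}

\subsubsection{SDEs with critical drifts}
Conditional uniqueness for drifts that are small in a critical Morrey norm is
proved by Krylov \cite{Kry} and Kinzebulatov \cite{Kin}. For large
divergence-free drifts in $\mathrm{BMO}^{-1}$, Kinzebulatov and Vafadar
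\cite{KV} construct a Feller semigroup that does not depend on the
approximation of the drift. Theorem \ref{Thm:main} itself is due to
\cite{RZ,RZZ}. Luo and Zhao \cite{LZ} recently showed that strong solutions
may fail to exist under \eqref{Ab}, so the weak formulation is essential.

\subsubsection{Heat kernel and gradient estimates}
Aronson bounds for singular divergence-free drifts were proved by Osada
\cite{Osa}, Qian and Xi \cite{QX}, and Kinzebulatov and Sem\"enov \cite{KS};
see also \cite{SSSZ} for the Harnack inequality and \cite{FZ} for short-time
asymptotics. We prove \eqref{AE} directly rather than quote it.

The closest precedents for our gradient estimate are those of Kim and Tsai
\cite{KT} for elliptic equations and of R\"ockner and Zhao \cite{RZ} for
parabolic ones, both in dimensions $d\geq3$. The idea that H\"older continuity
pushes the integrability of the gradient above $d$ is theirs; they implement
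it with second order estimates and the Miranda--Nirenberg inequality
\cite{Nir}. In dimension two, Kwon \cite{Kwo} in the elliptic case and
\cite{RZZ} in the parabolic case rely on Gehring's lemma.

\subsection{Ideas of the proof}

\subsubsection*{Reverse Morrey inequality}
The arguments of \cite{RZ,RZZ} are bootstraps. They start from a bound on
$\nabla u$ good enough to control $b\cdot\nabla u$, and in dimension two such
a starting bound is hard to obtain. We instead estimate the final norm in
terms of itself. Let $N$ be the norm of $\nabla u$ in
$L^\infty_tL^{m,\infty}_x$, where $m=d/(1-\alpha)$. To integrate $|\nabla u|$
over a set of volume $R^d$, we run Duhamel's formula for a time $(\eta R)^2$.
All powers of $R$ cancel, and apart from the terminal datum we are left with
\[
 N\leq C\eta^{\alpha-1}\sup_s\,[u(s)]_\alpha
 +C\eta\,\|b\|_{L^\infty_tL^{d,\infty}_x}\,N .
\]
However large the drift is, the last term is absorbed by taking $\eta$ small.
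Splitting at a freely chosen scale is in the spirit of Hedberg \cite{Hed}, and
a splitting of this kind also proves the interpolation inequality used in
\cite{RZZ}. The point here is to apply it to the equation itself.

\subsubsection*{Gaussian bounds and H\"older continuity}
Nash's on-diagonal bound \cite{Nash} does not see a divergence-free drift, and
it implies $\bE\int_s^t|b(r,X_r)|\dd r\leq C\sqrt{t-s}$. Khasminskii's lemma
\cite{Kha} turns this into Gaussian tails. The passage to a pointwise bound by
the Cauchy--Schwarz inequality is standard, cf.\ \cite{Gri}. For the lower
bound we follow Nash and Fabes--Stroock \cite{FS}, as do \cite{QX,RZZ}, and
handle the drift term by the isoperimetric inequality. H\"older continuity is
Nash's overlap argument, written as a one-step contraction for a concave
transport cost as in \cite{HMS}.

\subsubsection*{Uniqueness}
We apply It\^o's formula, along an arbitrary solution, to the smooth solution
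$u_n$ of the Kolmogorov equation with mollified drift $b_n$. This device is
known; see for instance \cite{Kin,Kry}. The only error term is
$(b-b_n)\cdot\nabla u_n$, so no second derivatives have to be estimated.

\medskip
\noindent{\bf Organization.}
Section \ref{Sec:PDE} proves the three a priori estimates for smooth drifts,
and Section \ref{Sec:SDE} deduces Theorem \ref{Thm:main}. Appendix \ref{App}
contains the elementary facts on weak Lebesgue spaces that we use.

\medskip
\noindent{\bf Notation.}
We write $\|\cdot\|_m$ for the norm of $L^m(\R^d)$, $m'=m/(m-1)$, and
$[g]_\alpha=\sup_{x\neq y}|g(x)-g(y)|/|x-y|^\alpha$. The heat kernel of
$\Delta$ is $h_t(x)=(4\pi t)^{-d/2}\e^{-|x|^2/4t}$. For $1<m<\infty$ we use on
$L^{m,\infty}(\R^d)$ the norm
\[
 \|g\|_{m,\infty}:=\sup_{0<|E|<\infty}|E|^{\frac1m-1}\int_E|g| ,
\]
which is equivalent to the usual quasi-norm by Lemma \ref{Lem:weak}.

\section{Backward Kolmogorov equations with smooth drifts}\label{Sec:PDE}

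Throughout this section we assume that
\begin{equation}\label{eq:smooth}
 b\in C_b^\infty(\R\times\R^d;\R^d),\qquad \dv b=0,\qquad
 \sup_t\|b(t)\|_{d,\infty}\leq K .
\end{equation}
The letters $c,C,C_1,\dots$ denote positive constants that depend only on $d$
and $K$.

By the classical theory (see \cite{Fri}), \eqref{SDE} defines a Markov process
$(X,\mP_{s,x})$ with a smooth transition density $p_{s,t}(x,y)$. The density
and its derivatives have Gaussian decay with constants depending on $b$; this
is used only to justify differentiation and integration by parts. The function
$\rho_t=p_{s,t}(x,\cdot)$ solves
\begin{equation}\label{eq:forward}
 \partial_t\rho=\Delta\rho-b\cdot\nabla\rho .
\end{equation}
For $t>0$ and $f\in C_c^\infty(\R^d)$, the function $u(s,x)=\mE_{s,x}f(X_t)$ is
smooth with bounded derivatives on $[0,t]\times\R^d$, and it solves
\begin{equation}\label{eq:backward}
 \partial_su+\Delta u+b\cdot\nabla u=0,\qquad u(t)=f .
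\end{equation}

We use two symmetries. First, \eqref{eq:smooth} is preserved by translations
and by the scaling $b\mapsto\lambda b(\lambda^2t,\lambda x)$. Second, comparing
\eqref{eq:forward} with \eqref{eq:backward} shows that
$\hat p_{s,t}(y,x):=p_{-t,-s}(x,y)$ is the transition density for the drift
$-b(-t,x)$, which also satisfies \eqref{eq:smooth}. Hence every estimate for
$p_{s,t}(x,\cdot)$ holds for $p_{s,t}(\cdot,y)$ as well. We refer to this as
\emph{time reversal}.

\subsection{Aronson bounds}

\begin{theorem}[Aronson bounds]\label{Thm:AE}
Under \eqref{eq:smooth}, estimate \eqref{AE} holds for all $s<t$ and
$x,y\in\R^d$.
\end{theorem}

\begin{proof}
{\bf (i) Upper bound.} Let $\rho_t=p_{s,t}(x,\cdot)$. Since $\dv b=0$ and
$\|\rho_t\|_1=1$, Nash's inequality
$\|g\|_2^{2+4/d}\leq C\|\nabla g\|_2^2\|g\|_1^{4/d}$ gives
\[
 \frac{\mathrm d}{\mathrm dt}\|\rho_t\|_2^2=-2\|\nabla\rho_t\|_2^2
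 \leq-c\|\rho_t\|_2^{2+4/d},
 \qquad\text{so}\qquad \|\rho_t\|_2^2\leq C(t-s)^{-d/2}.
\]
By time reversal and the Chapman--Kolmogorov identity at the midpoint,
\begin{equation}\label{eq:diag}
 p_{s,t}(x,y)\leq C(t-s)^{-d/2}.
\end{equation}
Now \eqref{eq:mass} yields
$\int|b(t)|\rho_t\leq dK\|\rho_t\|_\infty^{1/d}\leq C(t-s)^{-1/2}$. Therefore
the functional $A_{s,t}:=\int_s^t|b(r,X_r)|\dd r$ satisfies
\[
 \mE_{s,x}A_{s,t}\leq C_1\sqrt{t-s}\qquad\text{for all }s<t,\ x\in\R^d.
\]

Let $\lambda>0$. If $t-s\leq(2C_1\lambda)^{-2}$, then writing $A_{s,t}^k$ as
$k!$ times an integral over ordered times and using the Markov property gives
$\mE_{s,x}(\lambda A_{s,t})^k\leq k!\,2^{-k}$. Hence
$\mE_{s,x}\e^{\lambda A_{s,t}}\leq2$; this is Khasminskii's lemma. Cutting a
general interval into pieces of this length, we get
$\mE_{s,x}\e^{\lambda A_{s,t}}\leq2^{1+4C_1^2\lambda^2(t-s)}$. As
$|X_t-x|\leq A_{s,t}+\sqrt2|W_t-W_s|$, the Cauchy--Schwarz inequality gives
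\begin{equation}\label{eq:exp}
 \int\e^{\lambda|z-x|}p_{s,t}(x,z)\dd z\leq C\e^{C\lambda^2(t-s)},
 \qquad\lambda\geq0 .
\end{equation}
With $r=(s+t)/2$, we deduce from \eqref{eq:diag}, \eqref{eq:exp} and time
reversal that
\begin{align*}
 \e^{\lambda|x-y|}p_{s,t}(x,y)
 &\leq\big\|\e^{\lambda|\cdot-x|}p_{s,r}(x,\cdot)\big\|_2\,
      \big\|\e^{\lambda|\cdot-y|}p_{r,t}(\cdot,y)\big\|_2\\
 &\leq C(t-s)^{-d/2}\e^{C\lambda^2(t-s)} .
\end{align*}
The choice $\lambda=|x-y|/(2C(t-s))$ proves the upper bound. In particular,
\begin{equation}\label{eq:moment}
 \mE_{s,x}|X_t-x|^k\leq C(t-s)^{k/2},\qquad k=1,2,4 .
\end{equation}

\smallskip
{\bf (ii) Lower bound.} Let $|x|\leq1$, $\rho_t=p_{0,t}(x,\cdot)$ and
$\mu(y)=(2\pi)^{-d/2}\e^{-|y|^2/2}$. For $\eps\in(0,1)$ and $t\in[\frac12,1]$
put
\[
 w=\log(\rho_t+\eps),\qquad G(t)=\int w\,\mu,\qquad
 D(t)=\int|\nabla w|^2\mu .
\]
The Gaussian Poincar\'e inequality states that $\int(w-G)^2\mu\leq D$. Since
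$\partial_tw=\Delta w+|\nabla w|^2-b\cdot\nabla w$ and $\dv b=0$,
\[
 G'=D-\int\nabla w\cdot\nabla\mu+\int(w-G)\,b\cdot\nabla\mu .
\]
Apply \eqref{eq:hardy} to $|(w-G)\nabla\mu|$ and use
$|\nabla\mu|+|\nabla^2\mu|\leq C(1+|y|^2)\mu$. This bounds the last two terms
in absolute value by
\[
 C\int\big(|\nabla w|+|w-G|\big)(1+|y|^2)\,\mu\leq C\sqrt D .
\]
Thus $G'\geq D/2-C$.

By Jensen's inequality and \eqref{eq:moment},
$\int\rho_t\mu=\mE_{0,x}\mu(X_t)\geq2c_0$ for some $c_0=c_0(d,K)>0$. Since
$\rho_t\leq C$ by \eqref{eq:diag}, the set $\{\rho_t\geq c_0\}$ has
$\mu$-measure at least $c_0/C$. On this set $w-G\geq H:=\log c_0-G$, so
$D\geq cH_+^2$. We arrive at
\[
 H'\leq C-cH_+^2\qquad\text{on }[\tfrac12,1].
\]
The function $\sqrt{C/c}+1/(c(t-\frac12))$ is a strict supersolution that
blows up as $t\downarrow\frac12$, so it dominates $H$. Hence $G(1)\geq-C$,
uniformly in $\eps$. Letting $\eps\downarrow0$ and using time reversal, we
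obtain for $|x|,|y|\leq1$
\[
 \int\log p_{0,1}(x,z)\,\mu(z)\dd z\geq-C,\qquad
 \int\log p_{1,2}(z,y)\,\mu(z)\dd z\geq-C .
\]
As $\mu\leq1$, Jensen's inequality gives
$p_{0,2}(x,y)\geq\int p_{0,1}(x,z)p_{1,2}(z,y)\mu(z)\dd z\geq\e^{-2C}$. By
translation and scaling,
\begin{equation}\label{eq:near}
 p_{s,t}(x,y)\geq c(t-s)^{-d/2}\qquad\text{if }|x-y|\leq\sqrt{t-s}.
\end{equation}

For general $x,y$, let $k=\lfloor9|x-y|^2/(t-s)\rfloor+1$ and $\tau=(t-s)/k$.
The points $x_j=x+j(y-x)/k$ satisfy $|x_{j+1}-x_j|\leq\sqrt\tau/3$. In the
$k$-step Chapman--Kolmogorov identity, restrict the $j$-th intermediate
variable to $B_{\sqrt\tau/3}(x_j)$. Then \eqref{eq:near} applies to every
factor, and
\[
 p_{s,t}(x,y)\geq(c\tau^{-d/2})^k\,|B_{\sqrt\tau/3}|^{k-1}
 \geq C^{-k}(t-s)^{-d/2}.
\]
This is the lower bound in \eqref{AE}.
\end{proof}

\subsection{H\"older estimate}

In the rest of this section, $u$ is the solution of \eqref{eq:backward} with
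$f\in C_c^\infty(\R^d)$.

\begin{proposition}[H\"older estimate]\label{Prop:Holder}
There is $\alpha=\alpha(d,K)\in(0,1)$ such that, for all $s,s'\in[0,t]$ and
$x,x'\in\R^d$,
\begin{equation}\label{eq:holder}
 |u(s,x)-u(s',x')|\leq C[f]_\alpha\big(|x-x'|+|s-s'|^{1/2}\big)^\alpha .
\end{equation}
\end{proposition}

\begin{proof}
For any $\alpha\in(0,1)$, the number $M:=\sup_{s\in[0,t]}[u(s)]_\alpha$ is
finite. Fix $s\in[0,t]$ and $x\neq x'$, and put $r=|x-x'|$. For probability
measures $\nu,\nu'$ and a bounded function $v$, Jensen's inequality for
$\nu\otimes\nu'$ gives
\begin{equation}\label{eq:jensen}
 \Big|\int v\dd\nu-\int v\dd\nu'\Big|
 \leq[v]_\alpha\Big(\int|y-x|\,(\nu+\nu')(\mathrm dy)\Big)^\alpha .
\end{equation}

If $t-s\leq r^2$, we apply this to $f$ and the laws of $X_t$ under $\mP_{s,x}$
and $\mP_{s,x'}$. By \eqref{eq:moment},
$|u(s,x)-u(s,x')|\leq C[f]_\alpha r^\alpha$.

Suppose that $t-s>r^2$, and let $\nu_0$ be the uniform distribution on
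$B_r(x)$. By \eqref{AE}, there is $\kappa=\kappa(d,K)\in(0,\frac12]$ such that
\[
 p_{s,s+r^2}(x,y)\dd y=\kappa\nu_0+(1-\kappa)\nu,\qquad
 p_{s,s+r^2}(x',y)\dd y=\kappa\nu_0+(1-\kappa)\nu'
\]
with probability measures $\nu,\nu'$. By \eqref{eq:moment},
$\int|y-x|\,(\nu+\nu')(\mathrm dy)\leq C_2r$. Integrate $u(s+r^2)$ against the
two transition probabilities and subtract. The common part cancels, and
\eqref{eq:jensen} gives
\[
 |u(s,x)-u(s,x')|\leq(1-\kappa)C_2^\alpha\,Mr^\alpha .
\]

Neither $\kappa$ nor $C_2$ depends on $\alpha$, so we may fix $\alpha$ with
$\theta:=(1-\kappa)C_2^\alpha<1$. Then $M\leq\max\{C[f]_\alpha,\theta M\}$,
whence $M\leq C[f]_\alpha$. Finally, for $s<s'$,
\[
 |u(s,x)-u(s',x)|=\big|\mE_{s,x}\big[u(s',X_{s'})-u(s',x)\big]\big|
 \leq CM(s'-s)^{\alpha/2}. \qedhere
\]
\end{proof}

\subsection{Gradient estimate}

With $\alpha$ as in Proposition \ref{Prop:Holder}, set
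\begin{equation}\label{eq:ml}
 m:=\frac d{1-\alpha}>d,\qquad \ell:=\frac d{2-\alpha}>1,
 \qquad\text{so that}\qquad\frac1\ell=\frac1d+\frac1m .
\end{equation}

\begin{theorem}[Reverse Morrey inequality]\label{Thm:grad}
We have
\[
 N:=\sup_{s\in[0,t]}\|\nabla u(s)\|_{m,\infty}
 \leq C\big([f]_\alpha+\|\nabla f\|_{m,\infty}\big).
\]
\end{theorem}

\begin{proof}
We first check that $N$ is finite. The flow of \eqref{SDE} on $[s,t]$ is
Lipschitz with constant $L=\e^{t\|\nabla b\|_\infty}$, so
$|\nabla u(s,x)|\leq L\int p_{s,t}(x,y)|\nabla f(y)|\dd y$. The kernel has
integral one in each variable. Hence $N\leq L\|\nabla f\|_m<\infty$.

Fix $s\in[0,t)$ and a set $E$ of measure $R^d\in(0,\infty)$. Let $\eta>0$ and
$\tau=\min\{(\eta R)^2,t-s\}$. Duhamel's formula for \eqref{eq:backward} gives
\[
 \nabla u(s)=\nabla h_\tau*u(s+\tau)
 +\int_0^\tau\nabla h_\sigma*(b\cdot\nabla u)(s+\sigma)\dd\sigma=:I+J .
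\]
We compare $\int_E|I|$ and $\int_E|J|$ with $|E|^{1-1/m}=R^{d-1+\alpha}$.

If $\tau=(\eta R)^2$, then $\int\nabla h_\tau=0$ and \eqref{eq:holder} imply
$|I|\leq C[f]_\alpha(\eta R)^{\alpha-1}$ pointwise. If $\tau=t-s$, then
$I=h_\tau*\nabla f$, and $\|I\|_{m,\infty}\leq\|\nabla f\|_{m,\infty}$ by
\eqref{eq:young}. In both cases
\[
 \int_E|I|\leq\big(C\eta^{\alpha-1}[f]_\alpha+\|\nabla f\|_{m,\infty}\big)
 R^{d-1+\alpha}.
\]
By \eqref{eq:product}, $\|b\cdot\nabla u\|_{\ell,\infty}\leq CKN$ at every
time. Since $\|\nabla h_\sigma\|_1\leq C\sigma^{-1/2}$ and
$|E|^{1-1/\ell}=R^{d-2+\alpha}$, estimate \eqref{eq:young} gives
\[
 \int_E|J|\leq CKN\sqrt\tau\,R^{d-2+\alpha}\leq C_3\eta N\,R^{d-1+\alpha}.
\]
Divide by $R^{d-1+\alpha}$ and take the supremum over $E$ and $s$. As
$u(t)=f$, we find
\[
 N\leq C\eta^{\alpha-1}[f]_\alpha+\|\nabla f\|_{m,\infty}+C_3\eta N .
\]
The choice $\eta=1/(2C_3)$ completes the proof.
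\end{proof}

\section{SDEs with critical Lorentz drifts}\label{Sec:SDE}

From now on $b$ satisfies only \eqref{Ab}. Extend it by zero for
$t\notin[0,T]$, and let $b_n=b*\varrho_n$, where $\varrho_n\geq0$ is a standard
mollifier on $\R\times\R^d$. By Lemma \ref{Lem:weak} and Fubini's theorem,
every $b_n$ satisfies \eqref{eq:smooth} with
$K=d'\|b\|_{L^\infty_tL^{d,\infty}_x}$. We take $\alpha$ from Proposition
\ref{Prop:Holder} for this $K$. Lemma \ref{Lem:weak}(ii) shows that
$b\in L^\infty(\R;L^a(B_R))$ for $a<d$, and therefore
\begin{equation}\label{eq:conv}
 b_n\to b\ \text{ in }L^q(0,T;L^a(B_R))
 \qquad\text{for all }1\leq q<\infty,\ 1\leq a<d,\ R>0 .
\end{equation}

\subsection{Existence}\label{Sub:exist}

\begin{proof}[Proof of Theorem \ref{Thm:main}(i)]
Let $X^n$ solve \eqref{SDE} with drift $b_n$. By \eqref{eq:moment} and the
Markov property, $\bE|X^n_t-X^n_r|^4\leq C|t-r|^2$, so the laws of $X^n$ are
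tight. Passing to a subsequence and using Skorokhod's theorem, we may assume
that $X^n$ is driven by a Brownian motion $W^n$ with $W^n_s=0$, and that
$(X^n,W^n)\to(X,W)$ uniformly on $[s,T]$, almost surely. Independence of the
increments from the past is preserved in the limit, so $W$ is a Brownian motion
for the filtration generated by $(X,W)$.

By Theorem \ref{Thm:AE}, the law of $X^n_t$ lies between two Gaussian measures
that do not depend on $n$. The same is then true of the law of $X_t$, which
thus has a density satisfying \eqref{AE} everywhere. H\"older's inequality
gives
\[
 \bE g(t,X_t)\leq C(t-s)^{-d/(2p)}\|g(t)\|_p ,
\]
and $(p,q)\in\sI$ means that $dq'/(2p)<1$. Hence \eqref{KE} holds for $X$, and
likewise for $X^n$, uniformly in $n$.

It remains to identify the drift. Fix $(p,q)\in\sI$ with $p<d$, and let
$\chi\in C_c(\R^d)$. By \eqref{KE}, for every $k$,
\begin{align*}
 \bE\int_s^T\big|(\chi b_n)(t,X^n_t)-(\chi b)(t,X_t)\big|\dd t
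 \leq{}&C'\|\chi(b_n-b_k)\|_{L^q_tL^p_x}+C'\|\chi(b_k-b)\|_{L^q_tL^p_x}\\
 &+\bE\int_s^T\big|(\chi b_k)(t,X^n_t)-(\chi b_k)(t,X_t)\big|\dd t .
\end{align*}
Let $n\to\infty$ and then $k\to\infty$. By \eqref{eq:conv} and bounded
convergence, the left-hand side tends to zero. Since $\sup_{n,t}|X^n_t|<\infty$
almost surely and $\chi$ is arbitrary,
$\int_s^T|b_n(t,X^n_t)-b(t,X_t)|\dd t\to0$ in probability. So $(X,W)$ is a weak
solution from $(s,x)$.
\end{proof}

\subsection{Uniqueness}

Let $(\fp,\fq)$ be as in Theorem \ref{Thm:main}(ii). Fix $t\in(0,T]$ and
$f\in C_c^\infty(\R^d)$, and let $u_n$ solve \eqref{eq:backward} with drift
$b_n$. We have $|u_n|\leq\|f\|_\infty$, and \eqref{eq:holder} holds uniformly
in $n$. Along a subsequence, which we fix, $u_n$ converges locally uniformly on
$[0,t]\times\R^d$ to a bounded continuous function $u$ with $u(t)=f$.

Since $\fp<\ell$, by \eqref{eq:ml} we can write $1/\fp=1/a+1/a_1$ with $1<a<d$
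and $1<a_1<m$. By Theorem \ref{Thm:grad} and Lemma \ref{Lem:weak}(ii),
$\nabla u_n$ is bounded in $L^\infty(0,t;L^{a_1}(B_R))$. H\"older's inequality
and \eqref{eq:conv} then give
\begin{equation}\label{eq:error}
 (b-b_n)\cdot\nabla u_n\to0\ \text{ in }L^{\fq}(0,t;L^{\fp}(B_R))
 \qquad\text{for every }R>0 .
\end{equation}

\begin{lemma}[Martingale identity]\label{Lem:mart}
Let $s<t$, and let $X$ be any weak solution from $(s,x)$ that satisfies
\eqref{KE'}. Then $u(r,X_r)$, $r\in[s,t]$, is an $(\cF_r)$-martingale.
\end{lemma}

\begin{proof}
Let $\tau_R=\inf\{r\geq s:|X_r|\geq R\}\wedge t$ and $s'\in(s,t)$. By It\^o's
formula for the smooth function $u_n$, the process
\[
 u_n(r\wedge\tau_R,X_{r\wedge\tau_R})
 -\int_{s'}^r\one_{\{\sigma<\tau_R\}}
  \big((b-b_n)\cdot\nabla u_n\big)(\sigma,X_\sigma)\dd\sigma,
 \qquad r\in[s',t],
\]
is a martingale. By \eqref{KE'} with $\delta=s'-s$ and \eqref{eq:error}, the
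integral tends to zero in $L^1$ as $n\to\infty$. Hence
$u(r\wedge\tau_R,X_{r\wedge\tau_R})$ is a martingale on $[s',t]$. Since $u$ is
bounded and continuous, we may let $R\to\infty$ and then $s'\downarrow s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}(ii)]
For each $(r,y)\in[0,T)\times\R^d$, choose a solution $X^{r,y}$ as in
Subsection \ref{Sub:exist}. Put $P_{r,t}f(y)=\bE f(X^{r,y}_t)$ for $r<t$, and
$P_{t,t}f=f$. These solutions satisfy \eqref{KE'}, so Lemma \ref{Lem:mart}
gives $P_{r,t}f(y)=u(r,y)$. In particular, $(r,y)\mapsto P_{r,t}f(y)$ is
continuous for $f\in C_c^\infty(\R^d)$, and hence Borel for bounded Borel $f$.

Now let $X$ be any weak solution from $(s,x)$ satisfying \eqref{KE'}, and let
$\tau\geq s$ be a stopping time. Lemma \ref{Lem:mart} and optional stopping
yield
\begin{equation}\label{eq:markov}
 \bE\big[f(X_t)\,\big|\,\cF_\tau\big]=P_{\tau,t}f(X_\tau)
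 \qquad\text{a.s. on }\{\tau\leq t\}.
\end{equation}
By a monotone class argument, this extends to all bounded Borel $f$. Applying
it at deterministic times $s<t_1<\dots<t_k\leq T$, we get
\[
 \bE\prod_{i=1}^kf_i(X_{t_i})
 =P_{s,t_1}\big(f_1\,P_{t_1,t_2}(f_2\cdots P_{t_{k-1},t_k}f_k)\big)(x).
\]
The right-hand side does not depend on $X$, so the law of $X$ is uniquely
determined. For general $\tau$, identity \eqref{eq:markov} is the strong Markov
property.
\end{proof}

The proof of Theorem \ref{Thm:main} is now complete. The same test functions
also give uniqueness for the linear Fokker--Planck equation, which \cite{RZZ}
derives from the second order estimate.

\begin{proposition}[Uniqueness for the linear Fokker--Planck equation]
\label{Prop:FP}
Let $(\rho_t)_{t\in[0,T]}$ be a narrowly continuous curve of finite signed
measures with $\rho\in L^{\fq'}(\delta,T;L^{\fp'}_x)$ for all $\delta\in(0,T)$.
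If $\partial_t\rho=\Delta\rho-\dv(b\rho)$ in the sense of distributions, then
$\langle\rho_t,f\rangle=\langle\rho_0,P_{0,t}f\rangle$ for all $t\in(0,T]$ and
$f\in C_c^\infty(\R^d)$.
\end{proposition}

\begin{proof}
Narrow continuity implies that $\rho_t$ is bounded in total variation. Let
$\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(\R^d)$ equals one near the
origin. Testing with $u_n\chi_R$ on $[\delta,t]$ gives
\begin{multline*}
 \langle\rho_t,f\chi_R\rangle-\langle\rho_\delta,u_n(\delta)\chi_R\rangle
 =\int_\delta^t\big\langle\rho_r,\chi_R(b-b_n)\cdot\nabla u_n\big\rangle\dd r\\
 +\int_\delta^t\big\langle\rho_r,(2\nabla u_n+u_nb)\cdot\nabla\chi_R
 +u_n\Delta\chi_R\big\rangle\dd r .
\end{multline*}
The first integral tends to zero as $n\to\infty$, by \eqref{eq:error}. The
second is $O(1/R)$ uniformly in $n$, because $b(r)$ and $\nabla u_n(r)$ are
bounded in $L^{\fp}+L^\infty$. Thus
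$\langle\rho_t,f\rangle=\langle\rho_\delta,u(\delta)\rangle$. By
\eqref{eq:holder}, $u(\delta)\to u(0)=P_{0,t}f$ uniformly as
$\delta\downarrow0$, and the claim follows.
\end{proof}

\appendix
\section{Weak Lebesgue spaces}\label{App}

The following facts are standard. We include the proofs for completeness.

\begin{lemma}\label{Lem:weak}
Let $1<m<\infty$ and
$\|g\|^*_m:=\sup_{\lambda>0}\lambda|\{|g|>\lambda\}|^{1/m}$.
\begin{enumerate}[(i)]
\item $\|g\|^*_m\leq\|g\|_{m,\infty}\leq m'\|g\|^*_m$.
\item For $1\leq a<m$, the space $L^{m,\infty}$ embeds continuously into
$L^a+L^\infty$, and hence into $L^a(B_R)$ for every $R>0$.
\item We have
\begin{equation}\label{eq:young}
 \|k*g\|_{m,\infty}\leq\|k\|_1\|g\|_{m,\infty}.
\end{equation}
\item If $1/\ell=1/d+1/m<1$, then
\begin{equation}\label{eq:product}
 \|g_1g_2\|_{\ell,\infty}\leq2\ell'\|g_1\|_{d,\infty}\|g_2\|_{m,\infty}.
\end{equation}
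\end{enumerate}
\end{lemma}

\begin{proof}
For the first inequality in (i), test with $E\subset\{|g|>\lambda\}$. For the
second, normalize $\|g\|_m^*=1$ and note that
\[
 \int_E|g|\leq\int_0^\infty\min\{|E|,\lambda^{-m}\}\dd\lambda=m'|E|^{1-1/m}.
\]
With the same normalization, $\int_{\{|g|>1\}}|g|^a\leq m/(m-a)$, which gives
(ii). Part (iii) follows from Fubini's theorem and translation invariance. For
(iv), normalize $\|g_1\|_d^*=\|g_2\|_m^*=1$. Then
\[
 \{|g_1g_2|>\lambda\}\subset
 \{|g_1|>\lambda^{\ell/d}\}\cup\{|g_2|>\lambda^{\ell/m}\},
\]
and the right-hand side has measure at most $2\lambda^{-\ell}$. Now use (i).
\end{proof}

\begin{lemma}
Let $\|v\|_{d,\infty}\leq K$ and $g\geq0$. If $g$ is a bounded probability
density, then
\begin{equation}\label{eq:mass}
 \int|v|g\leq dK\|g\|_\infty^{1/d}.
\end{equation}
If $g\in W^{1,1}(\R^d)$, then
\begin{equation}\label{eq:hardy}
 \int|v|g\leq C_dK\|\nabla g\|_1 .
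\end{equation}
\end{lemma}

\begin{proof}
By the layer cake formula and the definition of the norm,
\[
 \int|v|g=\int_0^\infty\Big(\int_{\{g>\lambda\}}|v|\Big)\dd\lambda
 \leq K\int_0^\infty|\{g>\lambda\}|^{1-1/d}\dd\lambda .
\]
For \eqref{eq:mass}, use $|\{g>\lambda\}|\leq1/\lambda$ on
$(0,\|g\|_\infty)$. For \eqref{eq:hardy}, use the isoperimetric inequality
$|E|^{1-1/d}\leq C_d\operatorname{Per}(E)$ and the coarea formula
$\int_0^\infty\operatorname{Per}(\{g>\lambda\})\dd\lambda=\|\nabla g\|_1$; see
\cite{Maz}.
\end{proof}

\end{document}
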